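\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\def\F{{\mathbb F}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\im}{im}

\title{A Simple Deterministic Algorithm for Matrix Completion\\ by Rank One Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Ivanyos, Karpinski and Saxena that the rank of
$B_0+x_1B_1+\cdots+x_nB_n$ can be maximized in deterministic polynomial time, over any field,
when $B_1,\ldots,B_n$ have rank one. The algorithm is a single loop. Starting from $B_0$, it
keeps adding some $B_i$ that does not vanish on the kernel of the current matrix. It always
takes a least used one, and it uses none more than $n$ times. When no move is left, the rank
is maximum. The analysis needs only the rank--nullity formula and the pigeonhole principle.
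\end{abstract}

\section{Introduction}

A {\em linear matrix} over a field $\F$ is an expression $B_0+x_1B_1+\cdots+x_nB_n$ in which
the $B_i$ are matrices over $\F$ and the $x_i$ are variables. Substituting elements of $\F$
for the variables gives a {\em completion}, and {\em matrix completion} asks for a substitution
of the largest possible rank. The question goes back to Edmonds \cite{e67}. Over a large field
a random substitution works, as Lov\'asz \cite{l79} observed. Over fields of constant size the
problem is NP-hard, by Buss et al.\ \cite{bfs99}.

Deterministic algorithms are known when the coefficients are restricted. Lov\'asz \cite{l89}
used matroid intersection for the case where $B_0=0$ and the other $B_i$ have rank one.
Geelen \cite{g99} and Harvey et al.\ \cite{hkm05} treated {\em mixed matrices}, where each
variable occupies a single entry.

\smallskip
{\bf The rank one theorem:}
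Both cases are contained in the main theorem of Ivanyos, Karpinski \& Saxena
\cite[Theorem~1.1]{iks10}, which we reprove in full. (Their paper also has separate results
on modules, which are not our subject.)

\begin{theorem}\label{thm-main}
Over any field $\F$, given $m\times m$ matrices $B_0,B_1,\ldots,B_n$ with
$\rk B_1=\cdots=\rk B_n=1$, one can find $x_1,\ldots,x_n\in\F$ maximizing the rank of
$B_0+x_1B_1+\cdots+x_nB_n$ by a deterministic algorithm that uses $poly(m,n)$ field operations.
\end{theorem}

Our algorithm treats the variables as counters and increments one of them at a time. We show
that a single inclusion of subspaces holds throughout. At the end, any value in
$\{0,\ldots,n\}$ missed by the $n$ counters turns this inclusion into a certificate of
maximality. The whole proof is in Section~\ref{sec-proof}, and it uses no result from the
literature.

\smallskip
{\bf Earlier proofs:}
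The proof in \cite{iks10} raises the rank in stages. Each stage transforms the current matrix
into an idempotent, lets an enveloping algebra act on its kernel, and finds a shortest product
of generators that carries a kernel vector out of the image. A triangularity argument shows
that adding all factors of this product raises the rank. A second argument gives a certificate
when there is no such product. Ivanyos et al.\ \cite{ikqs15} developed this method through
generalized Wong sequences. They do not need the rank one generators to be given, but they
construct a completion only when $|\F|>m$. Soma \cite{s14} reduced Theorem~\ref{thm-main} to
mixed matrices and applied the algorithm of \cite{hkm05}, which in turn rests on matroid
intersection.

The proof below has no normalization, no search for an augmenting path or product, no
triangularity argument and no reduction to another problem. It never has to show that a
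particular step raises the rank, and the size of the field plays no role in it.

\smallskip
{\bf Borrowed ideas:}
Changing one variable at a time is the approach of Geelen \cite{g99}, whose local search needs
a supply of field elements that grows with the matrix. Certifying the rank by a subspace is the
method of \cite{l89} and \cite{iks10}. Replacing augmenting paths by increasing integer labels,
and reading a certificate off an empty level, comes from push-relabel algorithms; see Goldberg
\& Tarjan \cite{gt88} for flows and Frank \& Mikl\'os \cite{fm12} for matroids. The auction
algorithms for matroid intersection \cite{fz95,si95,bt24,hk26} are of the same family. The
closest to ours is that of Huang \& Kobayashi \cite{hk26}, which also picks a cheapest
admissible element in every round. It maintains a common independent set alongside the prices,
repairs this set by exchanges in circuits, and is analyzed by weight splitting. To obtain
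Theorem~\ref{thm-main} from such an algorithm one must still translate the linear matrix into
matroids and the answer back into a completion.

What is new here, to our knowledge, is that the labels can themselves serve as the completion.
No independent set has to be maintained, and the exchange step becomes the addition of a matrix.

\section{Matrix Completion by Incrementing Counters}\label{sec-proof}

Matrices act on column vectors. For a subspace $W\leq\F^m$ we write $AW$ for its image under
$A$. The rank one hypothesis enters the correctness proof only through the following
observation.

\begin{lemma}\label{lem-add}
Suppose that $\rk B=1$ and $\ker A\not\subseteq\ker B$. Then for every subspace
$W\supseteq\ker A$, the space $(A+B)W$ contains both $\im B$ and $AW$.
\end{lemma}
\begin{proof}
Take $z\in\ker A$ with $Bz\neq0$. Then $z\in W$, and $(A+B)z=Bz$ spans $\im B$. So $(A+B)W$
contains $\im B$. Hence it also contains $Aw=(A+B)w-Bw$ for every $w\in W$.
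\end{proof}

The algorithm keeps counters $c_1,\ldots,c_n$. They are stored and compared as ordinary
integers, whatever the characteristic of $\F$. At every moment $A$ denotes the completion
\[
A=B_0+c_1B_1+\cdots+c_nB_n .
\]
Call an index $i\in\{1,\ldots,n\}$ {\em active} if $c_i<n$ and $\ker A\not\subseteq\ker B_i$.

\medskip\noindent
{\bf Input:} A matrix $B_0$ and rank one matrices $B_1,\ldots,B_n$.\\
{\bf Output:} Values $x_1,\ldots,x_n$ giving a completion of maximum rank.\\
{\bf Algorithm:}
\begin{itemize}
\item[0)] Set all counters to $0$.
\item[1)] While there is an active index, choose an active $i$ with $c_i$ smallest and
increase $c_i$ by $1$. (Ties are broken in any fixed way.)
\item[2)] Output $x_i=c_i\cdot 1_\F$ for $i=1,\ldots,n$.
\end{itemize}

The next lemma is the invariant of the loop.

\begin{lemma}\label{lem-inv}
Fix $g\in\{0,\ldots,n\}$, and at every moment let
\[
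W=\bigcap_{j:\;c_j<g}\ker B_j ,
\]
the empty intersection being $\F^m$. Then, throughout the algorithm,
\[
\im B_j\subseteq AW\quad\text{for all $j$ with $c_j>g$.}
\]
\end{lemma}
\begin{proof}
At the start no counter exceeds $g$. Consider a round that chooses $i$, and let $A$, $W$ and
the counters have their values from before that round. The round replaces $A$ by $A+B_i$, and
it can only enlarge $W$. So it is enough to find the required images inside $(A+B_i)W$.

If $c_i<g$, then $B_iW=0$, so $(A+B_i)W=AW$. No new counter exceeds $g$, so the claim persists.

If $c_i\geq g$, then by the choice of $i$ no $j$ with $c_j<g$ is active. As $g\leq n$, this
means that $\ker A\subseteq W$. By Lemma~\ref{lem-add}, $(A+B_i)W$ contains $AW$, which covers
the counters that already exceeded $g$. It also contains $\im B_i$, which covers the only
counter that changes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
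No counter passes $n$, so there are at most $n^2$ rounds. The active indices are found by
computing a basis of $\ker A$ and applying each $B_i$ to it. Thus the algorithm uses
$poly(m,n)$ field operations.

Consider the final state. There are only $n$ counters, so some $g\in\{0,\ldots,n\}$ differs
from all of them. Let $W$ be the subspace of Lemma~\ref{lem-inv} for this $g$. No index is
active, so $\ker A\subseteq W$. For each $j\in\{1,\ldots,n\}$, either $c_j<g$ and $B_jW=0$,
or $c_j>g$ and $\im B_j\subseteq AW$. In both cases $B_jW\subseteq AW$.

Every completion has the form $A'=A+y_1B_1+\cdots+y_nB_n$ with $y_j\in\F$, and therefore
satisfies $A'W\subseteq AW$. By rank--nullity on $W$,
\[
\dim\ker A'\;\geq\;\dim W-\dim A'W\;\geq\;\dim W-\dim AW\;=\;\dim\ker A .
\]
Hence $\rk A'\leq\rk A$.
\end{proof}

\section{Concluding remarks}

The proof also gives the min-max relation of \cite[Section~2]{iks10}. Let $L$ be the linear
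span of $B_0,\ldots,B_n$, and let $LW$ be the sum of the spaces $BW$ for $B\in L$. Since $L$ is
also spanned by $A,B_1,\ldots,B_n$, the final pair $(A,W)$ satisfies $LW=AW$. So the last
display holds for every $A'\in L$. Thus $A$ has maximum rank in all of $L$, and this rank
equals $m-(\dim W-\dim LW)$.

We never used that the matrices are square. We also did not use that a round adds exactly
$B_i$, since any nonzero multiple of $B_i$ has the same kernel and image. In particular, one may
define $A=B_0+\sum_i(c_i\bmod 2)B_i$, so that a round adds $\pm B_i$. The same proof then yields
an optimal completion with all $x_i\in\{0,1\}$.

Over the rationals the algorithm has polynomial bit complexity as it stands. Only the counters
are carried from one round to the next, and each round is linear algebra on a combination of
the input matrices with integer coefficients at most $n$. We have aimed at simplicity and claim
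no improvement on the running times of \cite{iks10} or \cite{s14}.

Our algorithm needs the rank one matrices to be given. It would be interesting to find an
equally short argument in the setting of \cite{ikqs15}, where only their span is known.

\end{document}
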